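\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{thm-restate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\oskel}{^{(1)}}
\newcommand{\bd}{\partial_{\mathcal P}G}
\newcommand{\cl}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\title[Short Proofs of Separation and Relative Quasi-convexity]{Short Proofs of Separation and Relative Quasi-convexity for Relatively Geometric Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

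\begin{document}

\begin{abstract}
Einstein, Groves and Ng proved that when a group acts relatively geometrically on a CAT(0) cube complex, any two points of its Bowditch boundary are separated by the limit set of a hyperplane stabilizer. They also gave a criterion for relative quasi-convexity in terms of cocompact cores in generalized fine graphs. We give short proofs of both theorems from one property of fine hyperbolic graphs: the two ends of a sequence of quasi-geodesics have the same limit exactly when no edge occurs infinitely often. The separating hyperplane is found by taking medians, with no distinction between conical and parabolic points. In the quasi-convexity criterion we remove the hypothesis on intersections with peripheral subgroups, and we show by example that the core must be understood to be undistorted.
\end{abstract}

\maketitle

\section{Introduction}

Relative hyperbolicity can be approached in several ways, which Hruska compares in \cite{Hru10}. We follow Bowditch \cite{Bow12}, for whom a relatively hyperbolic pair $(G,\mc P)$ comes with an action on a fine hyperbolic graph. The boundary $\bd$ is then made of the Gromov boundary of the graph and the vertices of infinite valence. Einstein and Groves \cite{EG20} introduced a class of actions on CAT(0) cube complexes that resemble Bowditch's, except that edges may have infinite stabilizers. It is convenient to state their definition for graphs as well. We refer to the conjugates of the members of $\mc P$ as the \textbf{maximal parabolic} subgroups.

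\begin{definition}\label{D: relgeom}
A cellular action of a relatively hyperbolic pair $(G,\mc P)$ on a CAT(0) cube complex, or on a connected graph, is \textbf{relatively geometric} if:
\begin{enumerate}
\item there are finitely many orbits of cells,
\item each cell stabilizer is finite or has finite index in a maximal parabolic subgroup, and
\item each maximal parabolic subgroup has a finite orbit of vertices.
\end{enumerate}
\end{definition}

For cube complexes, (3) is equivalent to the usual requirement that the members of $\mc P$ act elliptically. A relatively geometric action on a cube complex restricts to one on its $1$--skeleton.

Einstein, Groves and Ng \cite{EGN24} study such actions through \textbf{generalized fine} graphs. These are hyperbolic graphs with a cocompact $G$--action in which every infinite cell stabilizer is commensurable with a maximal parabolic subgroup, the cells belonging in this way to each maximal parabolic subgroup form a nonempty finite connected sub-graph, and each edge with finite stabilizer is on finitely many circuits of each length. A maximal parabolic subgroup contains every subgroup commensurable with it, so generalized fine actions are relatively geometric.

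This paper gives new proofs of the two main theorems of \cite{EGN24}. (Our references to its numbering and wording are to the arXiv version of October 2021.) For the first, suppose that $G$ acts on a connected graph $\Sigma$. An \textbf{undistorted cocompact core} for $H\le G$ is a nonempty connected $H$--invariant sub-graph that has finitely many $H$--orbits of edges and, with its own path metric, is quasi-isometrically embedded in $\Sigma$.

\begin{restatable}{theorem}{qccriterion}\label{T: qc}
Let $(G,\mc P)$ act relatively geometrically on a connected graph $\Sigma$, for instance a generalized fine graph. Every subgroup $H\le G$ with an undistorted cocompact core in $\Sigma$ is relatively quasi-convex.
\end{restatable}

For fine graphs this is due to Mart\'inez-Pedroza and Wise \cite{MPW11}. For generalized fine graphs it is \cite[Theorem 1.2]{EGN24}, where it is also assumed that $\Sigma$ is fine or that $H$ has infinite intersection with each maximal parabolic subgroup whose sub-graph meets the core. We need neither assumption. The core is called \emph{quasi-convex} in \cite{EGN24}. That word has to be read as \emph{undistorted}, which is the condition in \cite{MPW11}. If one asks only that geodesics between points of the core stay near the core, the statement is false; see Example~\ref{E: fiber}.

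The carrier of a hyperplane has convex $1$--skeleton, on which the stabilizer of the hyperplane acts cocompactly. So, as in \cite{EGN24}, we obtain:

\begin{cor}
The hyperplane stabilizers of a relatively geometric action on a CAT(0) cube complex are relatively quasi-convex.
\end{cor}

Bergeron and Wise \cite{BW12} construct cubulations from subgroups whose limit sets separate pairs of boundary points, and relatively geometric versions of their criterion appear in \cite{EG20,EKN24}. The second theorem, \cite[Theorem 1.4]{EGN24}, goes in the opposite direction. Two components of $\bd\setminus\Lambda H$ are \textbf{$H$--distinct} if they lie in different $H$--orbits.

\begin{restatable}{theorem}{separation}\label{T: separation}
Suppose that $(G,\mc P)$ acts relatively geometrically on a CAT(0) cube complex $\X$. For any distinct $x,y\in\bd$ there are a hyperplane $W$ and a subgroup $G_W$ of index at most $2$ in $\Stab_G(W)$ such that $x$ and $y$ lie in $G_W$--distinct components of $\bd\setminus\Lambda G_W$.
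\end{restatable}

The proof in \cite{EGN24} looks for $W$ along a path from $x$ to $y$. It treats three cases, according to which points are parabolic, using disk diagrams and Ramsey's theorem. A separate criterion for hypersets with two-sided carriers then transfers the separation to the boundary.

We work instead with the closures of halfspaces in Bowditch's compactification. The two closures for $W$ meet exactly in $\Lambda G_W$, so it suffices to find a hyperplane for which $x$ misses one closure and $y$ misses the other. If there were none, taking medians would remove the hyperplanes one at a time from between vertices near $x$ and vertices near $y$. This would force $x=y$.

Both proofs rest on a description of convergence in the compactification, Proposition~\ref{P: visibility}. That description belongs to the circle of ideas in \cite[Section 8]{Bow12} and to Gerasimov's theory of visibility \cite{Ger12}; we prove it directly from the definition of the topology. The median argument adapts the classical separation of disjoint convex sets in a median algebra by a halfspace \cite{Rol98}. Collapsing the peripheral sub-graphs is the starting point of \cite{EGN24} too, but we use no result of that paper or of \cite{MPW11}. We quote only standard facts about hyperbolic graphs, Bowditch's compactification and hyperplanes, each stated where it is first needed.

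\subsection{Outline}
Section~\ref{S: fine} recalls the Bowditch boundary and proves the convergence criterion. Section~\ref{S: electrify} turns a relatively geometric action into an action on a fine hyperbolic graph. Theorem~\ref{T: qc} is proved in Section~\ref{S: qc} and Theorem~\ref{T: separation} in Section~\ref{S: separation}. These last two sections are independent of each other.

\section{Convergence in Fine Hyperbolic Graphs}\label{S: fine}

\subsection{Fine graphs and the Bowditch boundary}

Groups are countable and peripheral subgroups are infinite. ``Almost all'' means all but finitely many.

\begin{definition}[\cite{Bow12}]
A graph is \textbf{fine} if each edge is on only finitely many circuits (embedded loops) of each length. A \textbf{$(G,\mc P)$--graph} is a connected, fine, hyperbolic simplicial graph on which $G$ acts with finitely many orbits of edges and finite edge stabilizers, so that the infinite vertex stabilizers are exactly the conjugates of the members of the finite collection $\mc P$. The pair $(G,\mc P)$ is \textbf{relatively hyperbolic} if such a graph exists.
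\end{definition}

For the rest of this section $\Gamma$ is a $(G,\mc P)$--graph with a base vertex $o$. A vertex has infinite valence if and only if it has infinite stabilizer. By fineness, two vertices are joined by only finitely many geodesics \cite[Proposition 2.1]{Bow12}, so the stabilizers of distinct vertices have finite intersection. Hence distinct maximal parabolic subgroups have finite intersection, and a maximal parabolic subgroup $Q$ contains every $g$ for which $Q\cap gQg^{-1}$ is infinite.

\begin{definition}[{\cite[Sections 8 and 9]{Bow12}}]\label{D: topology}
Let $\Delta\Gamma=V(\Gamma)\sqcup\partial\Gamma$, where $\partial\Gamma$ is the Gromov boundary. For $a\in\Delta\Gamma$ and a finite set $A$ of vertices, $N(a,A)$ consists of the points $b$ such that no geodesic from $a$ to $b$ meets $A\setminus\{a\}$. A set is open if, together with each of its points $a$, it contains some $N(a,A)$. The vertices of finite valence are isolated, and deleting them leaves the \textbf{Bowditch boundary} $\bd$.
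\end{definition}

We use the following facts from the same sections of \cite{Bow12}. The space $\Delta\Gamma$ is compact and metrizable, and any two distinct points of it are joined by a geodesic. Up to equivariant homeomorphism, $\bd$ does not depend on $\Gamma$. The group $G$ acts on $\bd$ as a geometrically finite convergence group whose maximal parabolic subgroups are the ones named above.

\subsection{Limits of arcs}

Let $\lambda\ge1$ be an integer. A \textbf{$\lambda$--arc} is a finite, infinite or bi-infinite edge path in which every subpath, from $u$ to $v$ say, has length at most $\lambda\, d(u,v)$. We allow a single vertex. A $\lambda$--arc is embedded and has two endpoints in $\Delta\Gamma$, which are distinct if it contains an edge. By hyperbolicity there is an integer $D=D(\lambda)$ such that bigons and triangles of $\lambda$--arcs, with corners in $\Delta\Gamma$, are \textbf{$D$--slim}: each side is in the $D$--neighborhood of the union of the others.

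Let $\beta_n$ be $\lambda$--arcs with a common initial vertex. We say that they \textbf{converge} to a path $\beta$ if each finite initial segment of $\beta$ is an initial segment of almost all $\beta_n$, and no other finite path is an initial segment of infinitely many $\beta_n$. The limit is again a $\lambda$--arc. By a diagonal argument, every such sequence has a convergent subsequence.

\begin{lemma}\label{L: endpoints}
If $\beta_n$ converges to $\beta$, then the terminal points $b_n$ of $\beta_n$ converge in $\Delta\Gamma$ to the terminal point $b$ of $\beta$.
\end{lemma}

\begin{proof}
Given a finite set $A$ of vertices, we show that $b_n\in N(b,A)$ for almost all $n$.

Suppose that $\beta$ is a ray. If $b_n\ne b$, any geodesic from $b$ to $b_n$ lies within $D$ of the parts of $\beta$ and $\beta_n$ that follow their common initial segment. These parts leave every bounded set as $n\to\infty$, so the geodesic eventually misses $A$.

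Suppose that $\beta$ is finite. After deleting it from the $\beta_n$, we may assume that they start at $b$ and that no edge is the first edge of infinitely many of them. If the claim fails then, along a subsequence, there are geodesics $\gamma_n$ from $b$ to $b_n$ through one vertex of $A\setminus\{b\}$. By fineness we may assume that all $\gamma_n$ begin with the same edge $e$, and that $\beta_n$ begins with an edge $f_n\neq e$.

Follow $\beta_n$ for $\lambda(D+1)$ steps, cross to $\gamma_n$ by a path of length at most $D$, and return to $b$ along $\gamma_n$. (If $\beta_n$ ends sooner, return from $b_n$ without crossing.) The crossing starts at distance at least $D+1$ from $b$, so this loop visits $b$ only at its ends. It therefore contains a circuit through both $e$ and $f_n$, of length at most $2\lambda(D+1)+2D$. Fineness leaves only finitely many possibilities for $f_n$, a contradiction.
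\end{proof}

In particular, the vertices along a ray converge to its endpoint, and $V(\Gamma)$ is dense in $\Delta\Gamma$. We say that an edge \textbf{recurs} in a sequence of paths if it lies on infinitely many of them.

\begin{proposition}\label{P: visibility}
Let $\alpha_n$ be $\lambda$--arcs from $a_n$ to $b_n$, and suppose that $a_n\to x$.
\begin{enumerate}
\item We have $b_n\to x$ if and only if no edge recurs in $(\alpha_n)$.
\item If $b_n\to y\ne x$, then some $\lambda$--arc of recurring edges joins $x$ to $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
By compactness we may assume throughout that $b_n$ converges to some $y$.

Suppose that an edge $e$ recurs. Keep only the $\alpha_n$ containing $e$, cut them at a fixed endpoint of $e$, and pass to a subsequence along which both halves converge. The two limits form a path through $e$, each finite subpath of which lies in almost all $\alpha_n$. So it is a $\lambda$--arc of recurring edges. By Lemma~\ref{L: endpoints} it joins $x$ to $y$, and hence $x\ne y$.

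Suppose that no edge recurs. Let $\sigma_n$ be a shortest path from $o$ to $\alpha_n$, ending at $w_n$. For vertices $u\in\sigma_n$ and $v\in\alpha_n$ we have $d(u,w_n)\le d(u,v)$, and so $d(w_n,v)\le 2d(u,v)$. Thus continuing $\sigma_n$ along $\alpha_n$ in either direction gives $(2\lambda+1)$--arcs from $o$ to $a_n$ and from $o$ to $b_n$. Pass to a subsequence along which $\sigma_n$ converges. Since no edge of the $\alpha_n$ recurs, both sequences of continued arcs have the same limit as $\sigma_n$. Lemma~\ref{L: endpoints} gives $x=y$.
\end{proof}

\begin{cor}\label{C: dynamics}
Let $g_n$ be distinct elements of $G$ with $g_no\to z$. Then $g_nv\to z$ for every vertex $v$. If also $g_n^{-1}o\to r$, then $g_nw\to z$ for every $w\in\Delta\Gamma\setminus\{r\}$.
\end{cor}

\begin{proof}
Let $\tau$ be a geodesic from $o$ to $w\in\Delta\Gamma$. By Proposition~\ref{P: visibility}, $g_nw\to z$ unless some edge $f$ recurs in $(g_n\tau)$. In that case, since $f$ has finite stabilizer, $\tau$ contains infinitely many different edges $g_n^{-1}f$. This is impossible if $w$ is a vertex, which proves the first claim. Otherwise, for an endpoint $u$ of $f$, a subsequence of $g_n^{-1}u$ converges to $w$. The first claim gives $g_n^{-1}u\to r$, so $w=r$.
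\end{proof}

Consequently the \textbf{limit set} of $H\le G$, which consists of the attracting points of sequences in $H$, is
\[
\Lambda H=\{z:\ h_nv\to z\text{ for some sequence of distinct }h_n\in H\},
\]
where $v$ is any vertex of $\Gamma$. It is a closed $H$--invariant subset of $\bd$.

\section{Electrifying a Relatively Geometric Action}\label{S: electrify}

\begin{hypotheses}\label{H: graph}
The pair $(G,\mc P)$ acts relatively geometrically on a connected graph $\Sigma$. For each maximal parabolic subgroup $Q$, let $\Sigma_Q$ be the set of vertices whose stabilizers are finite index subgroups of $Q$.
\end{hypotheses}

The sets $\Sigma_Q$ are nonempty and pairwise disjoint, and $g\Sigma_Q=\Sigma_{gQg^{-1}}$. If $u$ and $gu$ both lie in $\Sigma_Q$, then $gQg^{-1}=Q$, so $g\in Q$. Thus each $G$--orbit meets $\Sigma_Q$ in at most one $Q$--orbit, and that $Q$--orbit is finite. Hence $\Sigma_Q$ is finite. There are finitely many $G$--orbits of these sets, so their diameters are bounded by an integer $B$.

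The \textbf{electrification} of $\Sigma$ is the simplicial graph $\Gamma$ obtained by identifying each $\Sigma_Q$ to one vertex, deleting loops and merging parallel edges. The quotient map $\pi\colon V(\Sigma)\to V(\Gamma)$ is equivariant and finite-to-one, and
\begin{equation}\label{E: qi}
d_\Sigma(u,v)\le (B+1)\,d_\Gamma(\pi u,\pi v)+B.
\end{equation}

The next statement is known: \cite{EGN24} deduces it for cube complexes from \cite[Lemma 4.5]{Bow12} and \cite[Theorem 5.1]{CC07}. We include a direct proof, in which fineness is obtained from the dynamics in the manner of \cite{Ger12}.

\begin{proposition}\label{P: electrify}
Under Hypotheses~\ref{H: graph}, $\Gamma$ is a $(G,\mc P)$--graph.
\end{proposition}

\begin{proof}
The vertex $\pi(\Sigma_Q)$ has stabilizer $Q$, and all other vertices have finite stabilizer. So edge stabilizers are finite. It remains to prove hyperbolicity and fineness.

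Let $\Gamma_0$ be a $(G,\mc P)$--graph with base vertex $o$, and define $\phi\colon V(\Gamma)\to V(\Gamma_0)$ as follows. A vertex with infinite stabilizer goes to the vertex with the same stabilizer. In each remaining orbit fix a vertex $u$, and send each $v\in Gu$ to $go$ for some $g$ with $gu=v$. Since $u$ has finite stabilizer,
\begin{equation}\label{E: almost}
\{g^{-1}\phi(gv):g\in G\}\text{ is finite for every vertex }v.
\end{equation}
Define $\psi\colon V(\Gamma_0)\to V(\Gamma)$ in the same way. Both graphs have finitely many orbits of cells, so \eqref{E: almost} and its analogue for $\psi$ show that $\phi$ and $\psi$ are Lipschitz, and that $\psi\phi$ and $\phi\psi$ move points a bounded distance. Hence $\Gamma$ is quasi-isometric to $\Gamma_0$ and is hyperbolic.

If $(v_n,w_n)$ are distinct oriented edges of $\Gamma$ and $\phi(v_n)\to z$ in $\Delta\Gamma_0$, then $\phi(w_n)\to z$. Indeed, by \eqref{E: almost} the sequence splits into finitely many subsequences of the form $(\phi(v_n),\phi(w_n))=(g_ns,g_nt)$, with $s,t$ fixed and the $g_n$ distinct, and Corollary~\ref{C: dynamics} applies.

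Now suppose that infinitely many circuits of one length share an edge. Number their vertices starting from that edge, and pass to a subsequence so that, for each $i$, the $i$th vertices are all equal or all different. A maximal run of varying vertices lies between two constant vertices $u\ne v$. Applying the previous paragraph to each edge along the run gives $\phi(u)=\phi(v)$. But $u$ and $v$ have infinite valence, hence infinite stabilizers, and $\phi$ is injective on such vertices. So $\Gamma$ is fine.
\end{proof}

From now on we use this graph $\Gamma$ to construct $\bd\subseteq\Delta\Gamma$.

\section{Undistorted Cores and Relative Quasi-convexity}\label{S: qc}

We use the dynamical definition of relative quasi-convexity, as \cite{EGN24} does.

\begin{definition}[{\cite[Definition 6.2]{Hru10}}]
A subgroup $H\le G$ is \textbf{relatively quasi-convex} if its action on $\Lambda H$ is geometrically finite. This means that every $x\in\Lambda H$ is one of the following:
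\begin{itemize}
\item a \textbf{conical limit point}: there are $h_n\in H$ and $z\ne z'$ such that $h_nx\to z'$ and $h_ny\to z$ for all $y\in\Lambda H\setminus\{x\}$;
\item a \textbf{bounded parabolic point}: $\Stab_H(x)$ is an infinite parabolic subgroup that acts cocompactly on $\Lambda H\setminus\{x\}$.
\end{itemize}
\end{definition}

\qccriterion*

\begin{proof}
Let $Y$ be the image of the core in $\Gamma$, and take $o\in Y$. The sub-graph $Y$ is connected and $H$--cocompact. Since the core is undistorted, \eqref{E: qi} provides $\lambda$ such that the geodesics of $Y$ are $\lambda$--arcs in $\Gamma$. Each point of $\Lambda H\cup\{o\}$ is a limit of vertices of $Y$. By Proposition~\ref{P: visibility}(2), any two distinct such points are joined by a $\lambda$--arc in $Y$. Let $x\in\Lambda H$.

\textbf{Case 1: $x\in\partial\Gamma$.}
Let $\rho$ be a $\lambda$--arc in $Y$ from $o$ to $x$. By cocompactness there are an edge $e$ and elements $h_n\in H$ such that the $h_n^{-1}e$ are distinct edges of $\rho$. Their endpoints converge to $x$, so $h_n^{-1}o\to x$ by Corollary~\ref{C: dynamics}. Pass to a subsequence with $h_no\to z$ and $h_nx\to z'$. The edge $e$ recurs in $(h_n\rho)$, so $z\ne z'$. By Corollary~\ref{C: dynamics}, $h_ny\to z$ for all $y\ne x$. Thus $x$ is a conical limit point.

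\textbf{Case 2: $x$ is a vertex.}
Then $x\in Y$, since $x$ equals $o$ or is joined to $o$ in $Y$. Put $H_x=\Stab_H(x)$. The edges of $Y$ at $x$ fall into finitely many $H_x$--orbits; let $E$ be a set of representatives.

Choose distinct $h_n\in H$ with $h_nx\to x$. If $H_x$ were finite, then $x$ would have finite valence in $Y$ and almost all $h_nx$ would differ from $x$. Geodesics of $Y$ from $x$ to $h_nx$ would then have a recurring edge, contrary to Proposition~\ref{P: visibility}(1). So $H_x$ is an infinite subgroup of the maximal parabolic subgroup $\Stab_G(x)$.

Let $C$ be the set of points of $\Lambda H$ that are reached from $x$ by a $\lambda$--arc beginning with an edge of $E$. Then $H_xC=\Lambda H\setminus\{x\}$. Since $E$ is finite, Proposition~\ref{P: visibility}(1) shows that no sequence in $C$ converges to $x$. Hence the closure of $C$ is a compact subset of $\Lambda H\setminus\{x\}$, and $x$ is a bounded parabolic point.
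\end{proof}

The following example, which plays no part in the proofs, shows that ``undistorted'' cannot be weakened to quasi-convexity in the sense of neighborhoods.

\begin{example}\label{E: fiber}
Write the figure-eight knot group as $G=H\rtimes\langle t\rangle$, where $H=\langle a,b\rangle$ is the fiber group and $t$ is a meridian. Let $P\cong\mathbb Z^2$ be the cusp subgroup containing $t$. The coned-off Cayley graph $\Sigma$ on the generators $a,b,t$ is a $(G,\{P\})$--graph. The Cayley graph $Y$ of $H$ on $a,b$ is a connected $H$--cocompact sub-graph that contains no cone vertex. As $G=HP$, every vertex of $\Sigma$ is within distance $2$ of $Y$. So all geodesics stay uniformly close to $Y$.

However, $H$ is infinite and normal, so $\Lambda H$ is the whole boundary $S^2$. The fixed point of $P$ is parabolic for $G$, so it is not conical. Its stabilizer in $H$ is a cyclic group of translations of the complementary plane, and does not act cocompactly there. Thus $H$ is not relatively quasi-convex.
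\end{example}

\section{Separating Boundary Points by Hyperplanes}\label{S: separation}

\begin{hypotheses}\label{H: cube}
The pair $(G,\mc P)$ acts relatively geometrically on a CAT(0) cube complex $\X$. We put $\Sigma=\X\oskel$ and keep the notation $\Sigma_Q$, $B$, $\Gamma$, $\pi$ of Section~\ref{S: electrify}.
\end{hypotheses}

These hypotheses hold throughout the section, and geodesics in $\X$ are combinatorial. We recall the basic properties of hyperplanes \cite{Sag95,Che00}. A hyperplane $W$ partitions the vertices into two \textbf{halfspaces} $W^+$ and $W^-$, and the edges between the halfspaces are those dual to $W$. A geodesic crosses each hyperplane that separates its endpoints once, and crosses no others. In particular, two vertices are joined by finitely many geodesics. Any three vertices have a \textbf{median}, which lies on a geodesic between any two of them and belongs to every halfspace containing two of them.

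\begin{lemma}\label{L: cube}
Let $\gamma_n$ be geodesics in $\X$ from $a_n$ to $b_n$, and suppose that $\pi(a_n)\to x$.
\begin{enumerate}
\item If $\pi(b_n)\to x$, then no edge recurs in $(\pi(\gamma_n))$, and $\pi(c_n)\to x$ for any vertices $c_n\in\gamma_n$.
\item If each hyperplane separates $a_n$ from $b_n$ for only finitely many $n$, then $\pi(b_n)\to x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\Sigma_Q$ is convex (compare \cite[Proposition 3.5]{EG22}). Indeed, if $u,v\in\Sigma_Q$, then a finite index subgroup of $Q$ fixes both and permutes the finitely many geodesics between them. A further finite index subgroup fixes all their vertices, which therefore lie in $\Sigma_Q$.

It follows that $\pi(\gamma_n)$, with the collapsed edges omitted, is embedded. By \eqref{E: qi} it is a $(2B+1)$--arc. For (1), apply Proposition~\ref{P: visibility}(1) to these arcs, and then to their initial segments ending at $\pi(c_n)$. In (2), no edge of $\X$ recurs in $(\gamma_n)$. Since $\pi$ is finite-to-one, no edge recurs in $(\pi(\gamma_n))$, and Proposition~\ref{P: visibility}(1) applies again.
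\end{proof}

Write $\cl{W^\pm}$ for the closure of $\pi(W^\pm)$ in $\Delta\Gamma$. Since vertices are dense, $\cl{W^+}\cup\cl{W^-}=\Delta\Gamma$. Let $G_W$ be the subgroup of $\Stab_G(W)$, of index at most $2$, that preserves each halfspace.

\begin{proposition}\label{P: frontier}
For every hyperplane $W$ we have $\cl{W^+}\cap\cl{W^-}=\Lambda G_W$.
\end{proposition}

\begin{proof}
The limit set can be computed from a vertex of $\pi(W^+)$ or from a vertex of $\pi(W^-)$, so it lies in both closures.

Conversely, suppose that $\pi(a_n)\to z$ and $\pi(b_n)\to z$, where $a_n\in W^+$ and $b_n\in W^-$. A geodesic $\gamma_n$ from $a_n$ to $b_n$ contains an oriented edge $e_n$ from $W^+$ to $W^-$. Any element of $G$ carrying one such oriented edge to another lies in $G_W$. By cocompactness, we may assume that $e_n=g_ne$, where $e=e_1$ and $g_n\in G_W$.

We can arrange that the $g_n$ are distinct. If $e$ has infinite stabilizer, multiply the $g_n$ on the right by suitable elements of it. If $e$ has finite stabilizer, its endpoints do not lie in a common $\Sigma_Q$, so $\pi(e)$ is an edge. Then $g_n\pi(e)$ is an edge of $\pi(\gamma_n)$. No edge recurs in these arcs, so the $g_n$ are distinct along a subsequence.

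For an endpoint $c$ of $e$, Lemma~\ref{L: cube}(1) now gives $g_n\pi(c)\to z$. Hence $z\in\Lambda G_W$.
\end{proof}

\begin{proposition}\label{P: median}
For distinct $x,y\in\Delta\Gamma$ there is a hyperplane $W$, with a labeling of its halfspaces, such that $x\notin\cl{W^-}$ and $y\notin\cl{W^+}$.
\end{proposition}

\begin{proof}
Suppose not, and list the hyperplanes as $W_1,W_2,\dots$. Call a pair of vertices \textbf{$k$--good} if none of $W_1,\dots,W_k$ separates it. We claim that for every $k$ there are $k$--good pairs $(a_n,b_n)$ with $\pi(a_n)\to x$ and $\pi(b_n)\to y$.

For $k=0$ this is the density of the vertices. Given such pairs for $k$, put $W=W_{k+1}$. If infinitely many of the pairs are not separated by $W$, keep those. Otherwise pass to a subsequence and label the halfspaces so that $a_n\in W^+$ and $b_n\in W^-$. By assumption $x\in\cl{W^-}$ or $y\in\cl{W^+}$, and by symmetry we may assume the former. Choose $c_n\in W^-$ with $\pi(c_n)\to x$, and let $m_n$ be the median of $a_n,b_n,c_n$.

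As $m_n$ is on a geodesic from $a_n$ to $c_n$, Lemma~\ref{L: cube}(1) gives $\pi(m_n)\to x$. The vertices $a_n,b_n$ lie on the same side of each of $W_1,\dots,W_k$, and $c_n,b_n$ lie on the same side of $W$. So $(m_n,b_n)$ is $(k+1)$--good, which proves the claim.

Fix a metric on $\Delta\Gamma$, and for each $k$ choose a $k$--good pair whose images are within $1/k$ of $x$ and $y$ respectively. Each hyperplane separates only finitely many of these pairs. Lemma~\ref{L: cube}(2) gives $x=y$, a contradiction.
\end{proof}

\separation*

\begin{proof}
Take $W$ from Proposition~\ref{P: median}, and set
\[
U^+=\bd\setminus\cl{W^-},\qquad U^-=\bd\setminus\cl{W^+}.
\]
These sets are open, disjoint and $G_W$--invariant, with $x\in U^+$ and $y\in U^-$. By Proposition~\ref{P: frontier}, their union is $\bd\setminus\Lambda G_W$. So the component of $x$ and all its $G_W$--translates lie in $U^+$, while the component of $y$ lies in $U^-$.
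\end{proof}

\end{document}
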